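\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\g}{\mathbf g}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Bernstein-type Inequalities]{Optimal Bernstein-type Inequalities for Jacobi Polynomials and the Discrete Laguerre Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jacobi polynomials, Bernstein-type inequalities, dispersive estimates}
\subjclass[2020]{Primary 33C45; Secondary 41A17, 47B36}

\begin{abstract}
Koornwinder, Kostenko and Teschl bounded $(\frac{1+x}2)^{\beta/2}|P_n^{(\alpha,\beta)}(x)|$ by its value at $x=1$, and recent work of Li extends their inequality to all $\alpha,\beta\ge0$. We show that the exponent $\beta/2$ can be replaced by $\max(\beta-\alpha,0)/2$ and that the inequality then holds for all $\alpha\ge-1/3$ and $\beta>-1$. Both the exponent and the threshold $-1/3$ are optimal. We also find the best degree-independent bound in the inequality of Li and prove that the best constant in the Haagerup--Schlichtkrull inequality is $1$. These results give sharp dispersive estimates for the discrete Laguerre operator.
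\end{abstract}

\maketitle

\section{Introduction}

For $\alpha,\beta>-1$ let $P_n^{(\alpha,\beta)}$ be the Jacobi polynomials, with $P_n^{(\alpha,\beta)}(1)=\binom{n+\alpha}{n}$, and put
\be\label{eq:R}
R_n^{(\alpha,\beta)}(x):=\frac{P_n^{(\alpha,\beta)}(x)}{P_n^{(\alpha,\beta)}(1)}
=F\Big(-n,n+\alpha+\beta+1;\alpha+1;\frac{1-x}2\Big),
\ee
where $F={}_2F_1$. It is classical \cite[Theorem 7.32.1]{sz} that
\be\label{eq:classical}
\big|R_n^{(\alpha,\beta)}(x)\big|\le1,\quad x\in[-1,1],\qquad\text{if }\alpha\ge\max(\beta,-1/2).
\ee
For $\beta>\alpha$ the value at $x=-1$ grows like $n^{\beta-\alpha}$, so a uniform bound requires a weight vanishing there. The main theorem of Koornwinder, Kostenko and Teschl \cite[Theorem 5.1]{kkt} states that
\be\label{eq:kkt}
\Big(\frac{1+x}2\Big)^{\beta/2}\big|R_n^{(\alpha,\beta)}(x)\big|\le1,\quad x\in[-1,1],
\ee
for $\beta\ge0$ and $\alpha\ge\beta-\lfloor\beta\rfloor$. They used it to compute a weighted norm of the evolution group of the discrete Laguerre operator $H_\alpha$, and they noted that it fails for $\alpha<0$.

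Two related estimates concern the functions
\be\label{eq:g}
\g_n^{(\alpha,\beta)}(x):=\left(\frac{n!\,\Gamma(n+\alpha+\beta+1)}{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}\right)^{\frac12}
\Big(\frac{1-x}2\Big)^{\frac\alpha2}\Big(\frac{1+x}2\Big)^{\frac\beta2}P_n^{(\alpha,\beta)}(x).
\ee
Haagerup and Schlichtkrull \cite{hs} proved that for $\alpha,\beta\ge0$
\be\label{eq:hs}
(1-x^2)^{1/4}\big|\g_n^{(\alpha,\beta)}(x)\big|\le C\,(2n+\alpha+\beta+1)^{-1/4}
\ee
with some $C<12$. The best $C$ is recorded as unknown in \cite[Remark 4.6]{kkt}. For $\alpha,\beta\in\N_0$ they also obtained
\be\label{eq:li}
\big|\g_n^{(\alpha,\beta)}(x)\big|\le\left(\frac{(n+1)(n+\alpha+\beta+1)}{(n+\alpha+1)(n+\beta+1)}\right)^{1/4}.
\ee
The conjecture \cite[Conjecture 6.1]{kkt} that \eqref{eq:li} holds for all real $\alpha,\beta\ge0$ was recently proved by Li \cite{li}. Combined with \cite[Theorem 5.6]{kkt}, this gives \eqref{eq:kkt} for all $\alpha,\beta\ge0$, which is the strongest form of \eqref{eq:kkt} known to us. For the orthonormal polynomials with the Bernstein weight, Bai and Li \cite{bl} have established the bounds conjectured by Erd\'elyi, Magnus and Nevai and by Krasikov, with a large absolute constant.

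This leaves open how small the exponent in \eqref{eq:kkt} can be, and what replaces \eqref{eq:kkt} for negative $\alpha$. Our main result (Theorem \ref{thm:main}) is the inequality
\be\label{eq:main}
\Big(\frac{1+x}2\Big)^{\max(\beta-\alpha,0)/2}\big|P_n^{(\alpha,\beta)}(x)\big|\le\binom{n+\alpha}{n},\qquad \alpha\ge-\frac13,\quad\beta>-1.
\ee
No smaller exponent gives a bound uniform in $n$, and for each $\alpha<-1/3$ the inequality fails for all large $\beta$. For $\alpha,\beta>0$ it is strictly stronger than \eqref{eq:kkt}, and it passes continuously into \eqref{eq:classical} at $\beta=\alpha$.

The paper is organized as follows. Section \ref{sec:first} reduces \eqref{eq:main} to a single local maximum and estimates this maximum for $\beta\le\alpha+2$. In Section \ref{sec:major} we bound all $R_n^{(\alpha,\beta)}$ by one hypergeometric function. Section \ref{sec:main} contains the proof of \eqref{eq:main}, its optimality, and the analogue for Laguerre polynomials. In Section \ref{sec:below} we consider $-1/2\le\alpha<-1/3$ and find the best constant for large $\beta$; for the remaining $\beta$ we do not determine it. Section \ref{sec:g}, which is independent of Sections \ref{sec:major}--\ref{sec:below}, shows that $\max|\g_n^{(\alpha,\beta)}|$ is nonincreasing in $n$, which sharpens \eqref{eq:li}, and that the best constant in \eqref{eq:hs} is $C=1$. Dispersion estimates are derived in Section \ref{sec:disp}.

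\subsection*{Notation}
We write $\N_0=\{0,1,2,\dots\}$, $(a)_n$ for the Pochhammer symbol, $\psi=\Gamma'/\Gamma$, and $0^0=1$. Throughout,
\begin{gather*}
s=\frac{1-x}2,\qquad c=\frac{1+x}2,\qquad b=\frac{\beta-\alpha}2,\qquad \kappa=b(b+\alpha),\\
\omega_n=n(n+\alpha+\beta+1),\qquad K=n+\alpha+b.
\end{gather*}

\section{The differential equation and the first maximum}\label{sec:first}

In this section $b>0$ and $\alpha\ge-1/2$. Regard $u_n:=c^bR_n^{(\alpha,\beta)}$ as a function of $c\in[0,1]$. The Jacobi differential equation becomes
\be\label{eq:ode}
\big((sc)^{\alpha+1}u_n'\big)'+(sc)^\alpha\Big(\Lambda_n-\frac\kappa c\Big)u_n=0,
\ee
where
\[
\Lambda_n=(n+b)(n+b+2\alpha+1)=\omega_n+b(\alpha+1)+\kappa\ge\omega_n .
\]
Let $n\ge1$ and let $c_1<\dots<c_n$ be the zeros of $u_n$ in $(0,1)$. From \eqref{eq:R} and $P_n^{(\alpha,\beta)}(-x)=(-1)^nP_n^{(\beta,\alpha)}(x)$ we get
\be\label{eq:prod}
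(-1)^nu_n=\frac{(\beta+1)_n}{(\alpha+1)_n}\,c^b\prod_{j=1}^n\Big(1-\frac c{c_j}\Big),\qquad\sum_{j=1}^n\frac1{c_j}=\frac{\omega_n}{\beta+1}.
\ee
Thus $(\log|u_n|)''<0$ on $(0,c_1)$, and $|u_n|$ has a unique maximum point $c_*$ there. We call $\mu_n:=|u_n(c_*)|$ the \emph{first maximum}. Since $u_nu_n''<0$ at $c_*$, equation \eqref{eq:ode} gives $\Lambda_nc_*>\kappa$.

The next lemma is an application of the Sonin--P\'olya method, which is used for similar reductions in \cite{kkt} and \cite{li}.

\begin{lemma}\label{lem:sonin}
Let $n\ge1$, and suppose that $\kappa\ge0$ or $\alpha\ge-1/3$. Then $\max_{[0,1]}|u_n|=\max(1,\mu_n)$.
\end{lemma}

\begin{proof}
On $[c_*,1)$ put $p=(sc)^{\alpha+1}$, $A=(sc)^{2\alpha+1}(\Lambda_n-\kappa/c)>0$ and $S=u_n^2+(pu_n')^2/A$. Then $S'=-A'(pu_n'/A)^2$, $S(c_*)=\mu_n^2$ and $S(1-)=1$. So it suffices to show that
\[
h(c):=\frac{cA'}A=(2\alpha+1)\Big(1-\frac cs\Big)+\frac{\kappa}{\Lambda_nc-\kappa}
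\]
never passes from negative to positive values on $[c_*,1)$. For $\kappa\ge0$ this holds because $h$ is nonincreasing.

If $\kappa<0$, then $0<b<-\alpha\le1/3$ and $h$ is concave on $(0,1)$. It is therefore enough to find $c_\circ\le c_*$ with $h(c_\circ)>0$. The equation $b=\sum_jc_*/(c_j-c_*)$ implies $c_*/c_j\le b/(1+b)$, and hence $b\le(1+b)c_*\sum_j1/c_j$. Consequently
\[
c_*\ge\frac{b(\beta+1)}{(1+b)\omega_n}\ge\frac{b(1+\alpha+b)}{\Lambda_n}=:c_\circ .
\]
Here $c_\circ\le b<1/3$ and $\Lambda_nc_\circ-\kappa=b$. Thus $h(c_\circ)\ge\frac13(1-\frac32b)+\alpha+b>0$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\alpha\ge-1/3$ and $0<b\le1$, then $\mu_n\le1$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For $n=1$ we have $c_1=r/(1+r)$ with $r=\frac{\beta+1}{\alpha+1}\le1+3b$, and $c_*=bc_1/(1+b)$. Hence
\[
\mu_1\le\frac{1+3b}{1+b}\Big(\frac b{1+b}\cdot\frac{1+3b}{2+3b}\Big)^b .
\]
Put $w=b/(1+2b)<1/2$. The logarithm of the first factor is $\log\frac{1+w}{1-w}\le\frac83w$. By $\log(1+1/y)\ge2/(2y+1)$, the logarithm of the second is at most $-2w-\frac23w$. So $\mu_1\le1$.

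For $n\ge2$ we use $1-y\le\E^{-y}$ in \eqref{eq:prod} and maximize over $c$:
\[
\mu_n\le B_n:=\frac{(\beta+1)_n}{(\alpha+1)_n}\Big(\frac{b(\beta+1)}{\E\,\omega_n}\Big)^b .
\]
With $\rho=\alpha+b+\frac12$,
\[
\frac{B_n}{B_{n-1}}=\frac{K+b}{K-b}\Big(\frac{\omega_n}{\omega_{n-1}}\Big)^{-b},\qquad
\frac{\omega_n}{\omega_{n-1}}=\frac{(K+\frac12)^2-\rho^2}{(K-\frac12)^2-\rho^2}.
\]
The function $y\mapsto\log\frac{K+y}{K-y}$ is convex on $[0,K)$ and vanishes at $0$. If $b\le\frac12$, its value at $b$ is therefore at most $2b\log\frac{K+1/2}{K-1/2}\le b\log\frac{\omega_n}{\omega_{n-1}}$. If $\frac12<b\le1$, then $\rho\ge\frac12$, and this value is at most $b\log\frac{K+1}{K-1}\le b\log\frac{\omega_n}{\omega_{n-1}}$. Hence $B_n\le B_2$.

For fixed $b$,
\[
\frac{\partial}{\partial\alpha}\log B_2\le\frac b{\beta+1}\Big(\frac{1-2b}{\alpha+\beta+3}-\frac2{\alpha+1}\Big)<0,
\]
so we may take $\alpha=-1/3$. Then $\log B_2$ equals
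\[
\varphi(b)=(1+b)\log(1+3b)+\log\big(1+\tfrac65b\big)+b\log\frac{b}{\E\,(6b+7)},
\]
and
\[
b\varphi''(b)=\frac{49}{(6b+7)^2}+\frac{3b(3b-1)}{(3b+1)^2}-\frac{36b}{(6b+5)^2}.
\]
The last fraction is at most $\frac3{10}$. On $(0,\frac13]$, $[\frac13,\frac23]$ and $[\frac23,1]$ the sum of the first two is at least $\frac{49}{81}-\frac18$, $\frac{49}{121}$ and $\frac{49}{169}+\frac29$, respectively. So $\varphi$ is convex on $(0,1]$. Since $\varphi(0+)=0$ and $\varphi(1)=\log\frac{176}{65\E}<0$, we get $B_2\le1$.
\end{proof}

\section{A hypergeometric majorant for Jacobi polynomials}\label{sec:major}

For larger $b$ we use the following estimate, whose right-hand side does not depend on the degree.

\begin{theorem}\label{thm:major}
Let $\alpha\ge-1/2$ and $\alpha+\beta\ge4/3$. Then for all $n\in\N_0$ and $x\in(-1,1]$
\be\label{eq:major}
\big|R_n^{(\alpha,\beta)}(x)\big|\le F\Big(\frac{\alpha+\beta}2+\frac13,\frac23;\alpha+1;s\Big)
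=c^{-b}F\Big(\frac23-b,\alpha+\frac13;\alpha+1;s\Big).
\ee
\end{theorem}

The equality in \eqref{eq:major} is Euler's transformation \cite[(15.8.1)]{dlmf}. We prove the inequality first for $\alpha=-1/2$, where $x=1$ is a regular point of the differential equation in the angular variable. To locate the first maximum we apply the Cauchy--Schwarz inequality to sums over the zeros. This device goes back to Laguerre; see \cite[\S6.2]{sz} and Krasikov \cite{kr} for its use in locating extreme zeros.

\begin{lemma}\label{lem:base}
Let $\alpha=-1/2$ and $\lambda:=\beta+\frac12\ge\frac73$. Then for all $n\in\N_0$
\be\label{eq:base}
u_n^6\le1+\tfrac34(\lambda-1)s,\qquad s\in[0,1].
\ee
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. Put $s=\sin^2\phi$ with $\phi\in[0,\pi/2)$, write $u=u_n$, and let primes denote derivatives in $\phi$. Then \eqref{eq:ode} reads
\[
u''+Qu=0,\qquad Q=(2n+\lambda)^2-\frac{\lambda(\lambda-1)}{c},\qquad u(0)=1,\quad u'(0)=0.
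\]
Let $\phi_*$ correspond to $c_*$, and set $q=cQ/\lambda$. Both $Q$ and $q$ are positive and decreasing on $[0,\phi_*]$.

\emph{Step 1: an envelope.} In the variable $\zeta=\int_0^\phi Q^{1/2}$ the function $v=Q^{1/4}u$ satisfies
\[
v_{\zeta\zeta}+(1+\delta)v=0,\qquad\delta=\frac{5Q'^2}{16Q^3}-\frac{Q''}{4Q^2}.
\]
Since $-Q'$ and $-Q''$ are nonnegative and increasing, so is $\delta$. Hence $v^2+v_\zeta^2/(1+\delta)$ is nonincreasing. Its initial value is $Q(0)^{1/2}$, because $Q'(0)=u'(0)=0$. Thus
\be\label{eq:env}
u^4\le\frac{Q(0)}Q=1+\frac{(\lambda-1)s}{q},\qquad0\le\phi\le\phi_* .
\ee

\emph{Step 2: the position of the maximum.} In this step and the next, $s$, $c$ and $q$ are evaluated at $\phi_*$. Up to a constant factor, $u=\cos^\lambda\phi\,\prod_{j=1}^{2n}\sin(\phi-\phi_j)$, where the $\phi_j$ are the zeros of the even function $u$ in $(-\pi/2,\pi/2)$. Therefore
\[
w:=\frac{u'}u=\sum_{j}y_j-\lambda\tan\phi,\qquad y_j=\cot(\phi-\phi_j).
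\]
We have $-w'=Q+w^2$ and $w(\phi_*)=0$. So at $\phi_*$ we get $-w'=Q$, $-w''=Q'$ and $-w'''=Q''+2Q^2$. In terms of $m_k=\sum_jy_j^k(1+y_j^2)$, these identities say
\[
m_0=\frac{\lambda(q-1)}c,\qquad m_1=\frac{\lambda^2\tan\phi_*}c,\qquad m_0+3m_2=\frac{\lambda^2(q^2-1-2s)}{c^2}.
\]
In particular $q>1$, and $m_1^2\le m_0m_2$ becomes
\be\label{eq:cs}
3\lambda s\le(q-1)\Big(q^2-1-2s-\frac{c(q-1)}\lambda\Big).
\ee

\emph{Step 3: the bound at $\phi_*$.} Define $r\ge1$ by $r^2=1+(\lambda-1)s/q$. We claim that
\be\label{eq:claim}
r+\frac1{r+1}\le\frac34\,q .
\ee

For $n=1$ we have $c_*=\frac{\lambda(2\lambda+1)}{2(\lambda+1)(\lambda+2)}$. This gives $r^2=\frac{2\lambda+1}{\lambda+2}<2$ and $q=3-\frac3{2(1+r^2)}$. So \eqref{eq:claim} reads $r+\frac1{r+1}+\frac9{8(1+r^2)}\le\frac94$. The left-hand side is convex on $[1,\sqrt2]$, and its endpoint values $\frac{33}{16}$ and $2\sqrt2-\frac58$ are both less than $\frac94$.

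For $n\ge2$ we first show that $q\ge5/2$. Suppose not. Both factors on the right of \eqref{eq:cs} are nonnegative and increase with $q$. Replacing $q$ by $5/2$ and $s$ by $1-c$ gives
\[
2\lambda-\frac{13}4\le c\Big(2\lambda+2-\frac3{2\lambda}\Big).
\]
On the other hand, $c=\lambda(q+\lambda-1)/(2n+\lambda)^2\le\lambda(\lambda+\frac32)/(\lambda+4)^2$. Together these inequalities yield $31\lambda^2+18\lambda\le199$, which is false for $\lambda\ge7/3$. So $q\ge5/2$, and by \eqref{eq:cs}
\[
3qr^2\le3q+(q-1)(q^2-1)=q^3-(q^2-2q-1)\le q^3 .
\]
Hence $r\le\frac7{12}q$. Since $q(12+7q)\ge72$, we obtain $r+\frac1{r+1}\le\frac7{12}q+\frac{12}{12+7q}\le\frac34q$. This proves \eqref{eq:claim}.

\emph{Step 4: conclusion.} Write $s_*,q_*$ for the values at $\phi_*$. Multiplying \eqref{eq:claim} by $r^2-1$ gives $r^3\le1+\frac34(\lambda-1)s_*$. By \eqref{eq:env}, $u^6\le(1+(\lambda-1)s/q_*)^{3/2}$ for $s\le s_*$. This bound is convex in $s$, and it does not exceed the right-hand side of \eqref{eq:base} at $s=0$ and at $s=s_*$. So \eqref{eq:base} holds on $[0,s_*]$. On $[s_*,1]$ the function $|u|$ decreases.
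\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:major}]
Put $\lambda=\alpha+\beta+1\ge\frac73$ and $a=\frac\lambda2-\frac23$, so that $\frac34(\lambda-1)\le2a$. We compare
\[
\Phi(s)=(1+2as)^{1/6}\quad\text{with}\quad\Psi(s)=F\big(-a,-\tfrac16;\tfrac12;s\big)=(1-s)^{\lambda/2}F\big(\tfrac\lambda2-\tfrac16,\tfrac23;\tfrac12;s\big).
\]
The second expression shows that $\Psi>0$ on $[0,1)$. For the operator $Ly=s(1-s)y''+(\frac12-(\frac56-a)s)y'-\frac a6y$ we have
\[
L\Psi=0,\qquad L\Phi=-\frac{5a(1+2a)s}{18(1+2as)^2}\,\Phi\le0 .
\]
It follows that $s^{1/2}(1-s)^{1/3-a}(\Phi'\Psi-\Phi\Psi')$ is nonincreasing. As it vanishes at $s=0$, the quotient $\Phi/\Psi$ is nonincreasing, and so $\Phi\le\Psi$. Lemma \ref{lem:base} now gives
\be\label{eq:half}
\big|F\big(-n,n+\lambda;\tfrac12;s\big)\big|\le F\big(\tfrac\lambda2-\tfrac16,\tfrac23;\tfrac12;s\big),\qquad0\le s<1 .
\ee
This is \eqref{eq:major} for $\alpha=-1/2$.

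For $\alpha>-1/2$ let $\nu$ be the probability measure on $(0,1)$ with density proportional to $t^{-1/2}(1-t)^{\alpha-1/2}$. Its moments are $(\frac12)_k/(\alpha+1)_k$, which gives Bateman's formula
\[
\int_0^1F\big(a_1,a_2;\tfrac12;st\big)\,d\nu(t)=F(a_1,a_2;\alpha+1;s).
\]
Replace $s$ by $st$ in \eqref{eq:half} and integrate against $\nu$.
\end{proof}

\section{Uniform weighted estimates for Jacobi polynomials}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\alpha\ge-1/3$ and $\beta>-1$. Then
\be\label{eq:thm}
\Big(\frac{1+x}2\Big)^{\max(\beta-\alpha,0)/2}\big|P_n^{(\alpha,\beta)}(x)\big|\le\binom{n+\alpha}{n},\qquad x\in[-1,1],\quad n\in\N_0,
\ee
with equality at $x=1$. Moreover:
\begin{enumerate}
\item[(i)] With any smaller exponent, the quotient of the two sides of \eqref{eq:thm} is unbounded in $(n,x)$.
\item[(ii)] If $-1<\alpha<-1/3$, then \eqref{eq:thm} fails for every sufficiently large $\beta$.
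\end{enumerate}
\end{theorem}

\begin{proof}
For $b\le0$ the inequality is \eqref{eq:classical}, and for $n=0$ it is trivial. For $0<b\le1$ it follows from Lemmas \ref{lem:sonin} and \ref{lem:small}. If $b\ge1$, then $\alpha+\beta=2\alpha+2b\ge4/3$, and Theorem \ref{thm:major} gives
\[
|u_n|\le F\big(\tfrac23-b,\alpha+\tfrac13;\alpha+1;s\big).
\]
For $\alpha=-1/3$ the right-hand side is $1$. For $\alpha>-1/3$, Euler's integral expresses it as the mean of $(1-st)^{b-2/3}\le1$ with respect to the probability density proportional to $t^{\alpha-2/3}(1-t)^{-1/3}$. This proves \eqref{eq:thm}.

For $b\le0$, (i) is clear because $P_n^{(\alpha,\beta)}(-1)\ne0$. Let $b>0$ and $\alpha>-1$. By the Mehler--Heine formula \cite[Theorem 8.1.1]{sz},
\be\label{eq:mh}
(-1)^nu_n\Big(\sin^2\frac z{2n}\Big)\to\Gamma(\alpha+1)\Big(\frac z2\Big)^{-\alpha}J_\beta(z),\qquad n\to\infty,
\ee
uniformly for $z$ in bounded subsets of $[0,\infty)$. Lowering the exponent by $\varepsilon$ multiplies the left-hand side by a factor of order $n^{2\varepsilon}$, which proves (i).

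Formula \eqref{eq:mh} also shows that
\be\label{eq:CM}
C(\alpha,\beta):=\sup_{n}\max_{[0,1]}|u_n|\ \ge\ M(\alpha,\beta):=\Gamma(\alpha+1)\sup_{z>0}\Big(\frac z2\Big)^{-\alpha}|J_\beta(z)| .
\ee
Since $\beta^{1/3}J_\beta(\beta)$ has a positive limit as $\beta\to\infty$ \cite[\S8.2]{wa}, the choice $z=\beta$ gives
\be\label{eq:Mlow}
\liminf_{\beta\to\infty}\beta^{\alpha+1/3}M(\alpha,\beta)>0 .
\ee
This implies (ii).
\end{proof}

Szeg\H{o}'s inequality $\E^{-y/2}|L_n^{(\alpha)}(y)|\le L_n^{(\alpha)}(0)$ for Laguerre polynomials is classical for $\alpha\ge0$ \cite[(18.14.8)]{dlmf}. Bounds of other forms for negative $\alpha$ are given in \cite{ro} and \cite{ls}. We obtain the exact range of the original inequality.

\begin{corollary}\label{cor:lag}
For $\alpha\ge-1/2$, $n\in\N_0$ and $y\ge0$,
\[
\big|L_n^{(\alpha)}(y)\big|\le\binom{n+\alpha}n\,{}_1F_1\Big(\frac23;\alpha+1;\frac y2\Big).
\]
Furthermore,
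\[
\sup_{n\in\N_0,\ y\ge0}\ \E^{-y/2}\,\frac{|L_n^{(\alpha)}(y)|}{L_n^{(\alpha)}(0)}=
\begin{cases}1,&\alpha\ge-1/3,\\ \infty,&-1<\alpha<-1/3.\end{cases}
\]
\end{corollary}

\begin{proof}
Put $s=y/\beta$ in \eqref{eq:major} and \eqref{eq:thm}, and let $\beta\to\infty$. By \eqref{eq:R}, $R_n^{(\alpha,\beta)}\to L_n^{(\alpha)}(y)/L_n^{(\alpha)}(0)$, which gives both upper bounds. At $y=4n+2\alpha+2$ the quantity $n^{1/3}\E^{-y/2}|L_n^{(\alpha)}(y)|$ has a positive limit \cite[Theorem 8.22.8]{sz}, while $L_n^{(\alpha)}(0)\sim n^\alpha/\Gamma(\alpha+1)$. So the supremum is infinite for $\alpha<-1/3$.
\end{proof}

\begin{remark}
For $\alpha=-1/3$, the limit \eqref{eq:mh} turns \eqref{eq:thm} into a bound for $z^{1/3}|J_\beta(z)|$ that is uniform in $\beta$. For $\beta>0$ such a bound, with the best constant, is due to Landau \cite{la}.
\end{remark}

\section{The best constant below the threshold}\label{sec:below}

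Let $C$ and $M$ be as in \eqref{eq:CM}. If $\alpha<-1/2$ and $\beta>\alpha$, then $C=M=\infty$, because $J_\beta$ oscillates with amplitude of order $z^{-1/2}$. In the remaining strip we have the following result.

\begin{theorem}\label{thm:below}
Let $-1/2\le\alpha<-1/3$.
\begin{enumerate}
\item[(i)] If $\alpha+\beta\ge4/3$, then
\[
M(\alpha,\beta)\le C(\alpha,\beta)\le\frac{\Gamma(\alpha+1)\,\Gamma(b)}{\Gamma(\frac23)\,\Gamma(b+\alpha+\frac13)} .
\]
In particular, $C(\alpha,\beta)$ has the exact order $\beta^{-\alpha-1/3}$ as $\beta\to\infty$.
\item[(ii)] There is $\beta_0(\alpha)$ such that $C(\alpha,\beta)=M(\alpha,\beta)$ for all $\beta\ge\beta_0(\alpha)$.
\end{enumerate}
\end{theorem}

We need the differentiation formulas \cite[(4.5.7)]{sz}. With $P_n=P_n^{(\alpha,\beta)}$ they read
\be\label{eq:diff}
\begin{split}
K(1-x^2)P_n'&=-n(Kx+b)P_n+(n+\alpha)(n+\beta)P_{n-1},\\
K(1-x^2)P_{n-1}'&=(n+\alpha+\beta)\big[(Kx-b)P_{n-1}-nP_n\big].
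\end{split}
\ee

\begin{lemma}\label{lem:step}
For each $\alpha\in[-1/2,-1/3)$ there is $n_0$ such that $\max|u_n|>\mu_{n-1}$ whenever $n,\beta\ge n_0$.
\end{lemma}

\begin{proof}
The symbols $o$ and $O$ refer to $\min(n,\beta)\to\infty$ with $\alpha$ fixed. Let $c_*$ be the point of the first maximum of $|u_{n-1}|$, and put
\[
c_0=\frac\kappa{\Lambda_{n-1}},\qquad s_0=1-c_0,\qquad\gamma=\frac{c_0}{Ks_0},\qquad h=3s_0\gamma^{2/3}.
\]
We have $\Lambda_{n-1}=K^2-K-\alpha(\alpha+1)\le K^2$ and $\Lambda_{n-1}-\kappa\ge\omega_{n-1}\ge(n-1)K$. Hence $Ks_0\ge n-1$ and $\gamma\to0$. Consequently $h/s_0\to0$ and $(h/c_0)^3=27s_0/(K^2c_0)=O(1/\kappa)\to0$.

Consider \eqref{eq:ode} for $u_{n-1}$ on $[c_0+h,c_0+2h]$. The minimum of its zeroth-order coefficient, divided by the maximum of its leading coefficient, is
\[
(1+o(1))\,\frac{K^2h}{c_0^2s_0}=\frac{27+o(1)}{h^2}>\frac{\pi^2}{h^2}.
\]
By Sturm's comparison theorem, $u_{n-1}$ has a zero in this interval. So $c_0<c_*<c_0+2h$.

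Let $f=(-1)^nu_n$ and $g=(-1)^{n-1}u_{n-1}$, and put $U=f+g$, $V=f-g$. Substitute $c=c_*\E^{-\tau/K}$ with $0\le\tau\le2$, and let a dot denote $d/d\tau$. Then \eqref{eq:diff} becomes
\be\label{eq:UV}
\dot U=-V-\frac{\alpha c}{Ks}U,\qquad\dot V=WU+\frac\alpha KV,\qquad W:=\frac{c-\kappa/K^2}{s}.
\ee
Uniformly in $\tau$ we have $c/(Ks)=\gamma+o(\gamma)$ and $W=O(h/s_0+\gamma)$. Therefore $\varepsilon:=|W(0)|+\gamma$ satisfies
\[
\varepsilon^2=O(\gamma^{4/3})=o(\gamma),\qquad\frac\varepsilon K=O\Big(\frac{\gamma h}{c_0}+\frac\gamma K\Big)=o(\gamma).
\]
Since $\dot W=-(1+W)c/(Ks)$, we also have $W=W_0-\gamma\tau+o(\gamma)$ with $W_0=W(0)$.

At $\tau=0$ we have $g>0$ and $\dot g=0$, that is, $U>V$ and $\dot U=\dot V$. By \eqref{eq:UV}, $V(0)=(-W_0-\alpha\gamma+o(\gamma))U(0)$, and so $U(0)>0$. Multiply $f$ and $g$ by a common positive constant to get $U(0)=1$. Gronwall's inequality gives $U=1+O(\varepsilon)$ and $V=O(\varepsilon)$ on $[0,2]$. Integrating \eqref{eq:UV}, we obtain
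\begin{align*}
V(\tau)&=W_0(\tau-1)-\alpha\gamma-\tfrac12\gamma\tau^2+o(\gamma),\\
U(\tau)&=1+W_0\big(\tau-\tfrac12\tau^2\big)+\tfrac16\gamma\tau^3+o(\gamma).
\end{align*}
Hence $f|_{\tau=2}-g|_{\tau=0}=-(\alpha+\frac13)\gamma+o(\gamma)$, which is eventually positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
(i) Here $b>1$. The derivative of $F(\frac23-b,\alpha+\frac13;\alpha+1;s)$ is
\[
\frac{(\frac23-b)(\alpha+\frac13)}{\alpha+1}\,F\big(\tfrac53-b,\alpha+\tfrac43;\alpha+2;s\big),
\]
which is positive by Euler's integral. So Theorem \ref{thm:major} bounds $|u_n|$ by the value of the former function at $s=1$, and Gauss's summation formula evaluates it. The order of growth follows from this bound and \eqref{eq:Mlow}.

(ii) Let $\beta\ge n_0$ be so large that $\kappa>0$. By Lemmas \ref{lem:sonin} and \ref{lem:step}, the sequence $\max|u_n|=\max(1,\mu_n)$ is nondecreasing for $n\ge n_0$. For fixed $\beta$ we have $c_1=O(n^{-2})$ by \cite[Theorem 8.1.2]{sz}, so \eqref{eq:mh} gives $\limsup_n\mu_n\le M$. Thus $\max|u_n|\le\max(1,M)$ for $n\ge n_0$.

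For $n<n_0$, the series \eqref{eq:R} and the inequality $c^bs^k\le\E^{-bs}s^k\le k!\,b^{-k}$ show that $\max|u_n|$ stays bounded as $\beta\to\infty$. Since $M\to\infty$ by \eqref{eq:Mlow}, we get $C\le M$ for all large $\beta$.
\end{proof}

\section{Sharp constants for the functions $\g_n^{(\alpha,\beta)}$}\label{sec:g}

Here we obtain optimal forms of \eqref{eq:li} and \eqref{eq:hs}.

\begin{theorem}\label{thm:mono}
For $\alpha,\beta>0$ the sequence $\max_{[-1,1]}|\g_n^{(\alpha,\beta)}|$ is nonincreasing in $n$. For all $\alpha,\beta\ge0$,
\be\label{eq:mono}
\sup_{n\in\N_0}\ \max_{[-1,1]}\big|\g_n^{(\alpha,\beta)}\big|^2=\frac{\Gamma(\alpha+\beta+1)}{\Gamma(\alpha+1)\Gamma(\beta+1)}\,\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}} .
\ee
\end{theorem}

\begin{theorem}\label{thm:hs}
For all $\alpha,\beta\ge0$, $n\in\N_0$ and $x\in[-1,1]$,
\[
(1-x^2)^{1/4}\big|\g_n^{(\alpha,\beta)}(x)\big|\le(2n+\alpha+\beta+1)^{-1/4},
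\]
with equality for $n=\alpha=\beta=x=0$.
\end{theorem}

Both theorems follow from one comparison lemma. The idea of a Sonin-type function shared by two consecutive members of a family is taken from Sz\'asz's work on ultraspherical polynomials and Hermite functions \cite{sa1,sa2}. Monotonicity of the extrema of the unweighted polynomials $R_n^{(\alpha,\beta)}$ is a different question, recently settled by Castillo \cite{ca}.

\begin{lemma}\label{lem:comp}
Let $f,g,a,d$ be smooth real functions on $(-1,1)$ with $d>0$, $a'<0$ and
\[
f'=d\,(af-g),\qquad g'=d\,(f-ag).
\]
If $f$ and $g$ tend to $0$ at both endpoints, then $\max|f|\le\max|g|$.
\end{lemma}

\begin{proof}
Put $X=af-g$ and $Y=f-ag$, so that
\[
X'=a'f+d\,(aX-Y),\qquad Y'=-a'g+d\,(X-aY).
\]
Where $|a|<1$, define $S$ by
\[
S=f^2+\frac{X^2}{1-a^2}=g^2+\frac{Y^2}{1-a^2};\qquad\text{then}\qquad S'=\frac{2a'XY}{(1-a^2)^2}.
\]

Assume $f\not\equiv0$ and let $|f|$ be maximal at $x_0$. Changing both signs if necessary, we may take $f(x_0)>0$. At $x_0$ we have $X=0$, that is, $g=af$. So we are done if $|a(x_0)|\ge1$. The hypotheses are preserved when $f,g,a,d$ are replaced by $f(-x),-g(-x),-a(-x),d(-x)$. Hence we may assume $0\le a(x_0)<1$.

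Then $g(x_0)\ge0$ and $Y(x_0)>0$. Since $g\to0$ at $1$, there is a first zero $x_1>x_0$ of $Y$, and $g(x_1)>0$. At $x_1$ we have $0\ge Y'=(-a'+d\,(a^2-1))g$, which forces $|a(x_1)|<1$. Thus $|a|<1$ on $[x_0,x_1]$.

At any zero of $X$ in $[x_0,x_1)$ we have $(1-a^2)f=Y>0$, and so $X'=a'f-dY<0$. Hence $X<0$ on $(x_0,x_1)$, and $S'>0$ there. Therefore $f(x_0)^2=S(x_0)<S(x_1)=g(x_1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $\alpha,\beta>0$ and $n\ge1$. For $f=\g_n^{(\alpha,\beta)}$ and $g=-\g_{n-1}^{(\alpha,\beta)}$, formulas \eqref{eq:diff} become
\[
(1-x^2)f'=\Big(\frac\kappa K-Kx\Big)f-Dg,\qquad(1-x^2)g'=Df-\Big(\frac\kappa K-Kx\Big)g,
\]
with $D=K^{-1}\sqrt{n(n+\alpha)(n+\beta)(n+\alpha+\beta)}$. Lemma \ref{lem:comp} applies with $a=(\kappa/K-Kx)/D$ and $d=D/(1-x^2)$, and gives the monotonicity. The right-hand side of \eqref{eq:mono} is $\max|\g_0^{(\alpha,\beta)}|^2$. The case $\alpha\beta=0$ follows by passing to the limit at each fixed $x\in(-1,1)$.
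\end{proof}

\begin{remark}
Theorem \ref{thm:mono} contains \eqref{eq:li}. Indeed, the bound $\psi'(z)<\frac1z+\frac1{2z^2}+\frac1{6z^3}$ shows that $\log\Gamma(y+1)-y\log y-\frac12\log(y+1)$ is concave for $y\ge0$. It vanishes at $0$ and so is subadditive. This is \eqref{eq:li} for $n=0$ (compare \cite[Lemma 4.1]{hs}), and the right-hand side of \eqref{eq:li} is nondecreasing in $n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hs}]
Put $G_n^{(\alpha,\beta)}=(1-x^2)^{1/4}\g_n^{(\alpha,\beta)}$. For $n\ge1$ we use the identities \cite[(18.9.15), (18.9.16)]{dlmf}
\[
\frac d{dx}P_n^{(\alpha,\beta)}=\frac{\omega_n}{2n}P_{n-1}^{(\alpha+1,\beta+1)},\qquad
\frac d{dx}\Big(s^{\alpha+1}c^{\beta+1}P_{n-1}^{(\alpha+1,\beta+1)}\Big)=-\frac n2s^\alpha c^\beta P_n^{(\alpha,\beta)}.
\]
They show that $f=G_n^{(\alpha,\beta)}$ and $g=-G_{n-1}^{(\alpha+1,\beta+1)}$ satisfy the hypotheses of Lemma \ref{lem:comp} with
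\[
d=\sqrt{\frac{\omega_n}{1-x^2}},\qquad a=\frac{(\beta+\frac12)\sqrt{s/c}-(\alpha+\frac12)\sqrt{c/s}}{2\sqrt{\omega_n}} .
\]
After $n$ steps we arrive at $\max|G_n^{(\alpha,\beta)}|\le\max G_0^{(\alpha+n,\beta+n)}$.

Set $y=n+\alpha+\frac12$ and $z=n+\beta+\frac12$, so that $y+z=2n+\alpha+\beta+1$. Maximizing $s^yc^z$ gives
\[
(y+z)^{1/2}\max\big|G_n^{(\alpha,\beta)}\big|^2\le E(y,z):=\frac{2\,\Gamma(y+z+1)}{(y+z)^{y+z+1/2}}\cdot\frac{y^y}{\Gamma(y+\frac12)}\cdot\frac{z^z}{\Gamma(z+\frac12)} .
\]
The classical inequalities $\psi(y+1)<\log y+\frac1{2y}$ and $\psi(y+\frac12)>\log y$ give $\partial_y\log E<0$. By symmetry $\partial_z\log E<0$ as well. Hence $E(y,z)\le E(\frac12,\frac12)=1$.
\end{proof}

\section{Dispersion estimates for the evolution group $\E^{-\I tH_\alpha}$}\label{sec:disp}

For $\alpha>-1$, the discrete Laguerre operator $H_\alpha$ is the self-adjoint Jacobi matrix in $\ell^2(\N_0)$ with diagonal entries $2n+1+\alpha$ and off-diagonal entries $\sqrt{(n+1)(n+1+\alpha)}$. Let $\sigma_\alpha(n)=\binom{n+\alpha}n^{1/2}$ and $x=\frac{t^2-1}{t^2+1}$, so that $s=\frac1{1+t^2}$ and $c=\frac{t^2}{1+t^2}$. By \cite[Theorem 3.1]{kkt} the kernel of $\E^{-\I tH_\alpha}$ is symmetric, and for $m\ge n$
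\be\label{eq:kernel}
\begin{split}
\big|\E^{-\I tH_\alpha}(n,m)\big|&=\sigma_\alpha(n)\sigma_\alpha(m)\,s^{\frac{1+\alpha}2}c^{\frac{m-n}2}\big|R_n^{(\alpha,m-n)}(x)\big|\\
&=s^{\frac12}\big|\g_n^{(\alpha,m-n)}(x)\big| .
\end{split}
\ee
Put
\[
N_\alpha(t):=\|\E^{-\I tH_\alpha}\|_{\ell^1(\sigma_\alpha)\to\ell^\infty(\sigma_\alpha^{-1})}=\sup_{n,m}\frac{|\E^{-\I tH_\alpha}(n,m)|}{\sigma_\alpha(n)\sigma_\alpha(m)} .
\]
For $\alpha\ge0$ it is known that $N_\alpha(t)=(1+t^2)^{-(1+\alpha)/2}$ \cite[Theorem 6.5]{kkt}. For $-1<\alpha<0$, Li \cite{li} proved that the unweighted $\ell^1\to\ell^\infty$ norm has this value. In that range $\sigma_\alpha(n)\to0$, so a weighted estimate asserts additional decay in $n$ and $m$. The next theorem determines when such an estimate holds with the same rate in $t$.

\begin{theorem}\label{thm:disp}
For $\alpha\ge-1/3$, $t\ne0$ and $n,m\in\N_0$,
\be\label{eq:disp}
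\frac{|\E^{-\I tH_\alpha}(n,m)|}{\sigma_\alpha(n)\sigma_\alpha(m)}\le\Big(\frac1{1+t^2}\Big)^{\frac{1+\alpha}2}\Big(\frac{t^2}{1+t^2}\Big)^{\frac{\min(\alpha,|m-n|)}2}.
\ee
Moreover,
\[
\lim_{t\to\infty}t^{1+\alpha}N_\alpha(t)=\begin{cases}1,&\alpha\ge-1/3,\\ \infty,&-1<\alpha<-1/3.\end{cases}
\]
\end{theorem}

\begin{proof}
Inserting \eqref{eq:thm} into \eqref{eq:kernel} gives \eqref{eq:disp}. The entry $n=m=0$ gives $N_\alpha(t)\ge(1+t^2)^{-(1+\alpha)/2}$, and the limit for $\alpha\ge-1/3$ follows.

Now fix $n$ and $y>0$, and take $m-n=\lceil y(1+t^2)\rceil$. As $t\to\infty$, the product $c^{(m-n)/2}R_n^{(\alpha,m-n)}(x)$ tends to $\E^{-y/2}L_n^{(\alpha)}(y)/L_n^{(\alpha)}(0)$. So $\liminf_{t\to\infty}t^{1+\alpha}N_\alpha(t)$ is at least the supremum in Corollary \ref{cor:lag}, which is infinite for $\alpha<-1/3$.
\end{proof}

Theorem \ref{thm:hs} and \eqref{eq:kernel} also give the best constant in \cite[Theorem 6.3]{kkt}, where it was shown to be less than $6\sqrt2$.

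\begin{corollary}
For $\alpha\ge0$, $t\ne0$ and $n,m\in\N_0$,
\[
\big|\E^{-\I tH_\alpha}(n,m)\big|\le\frac1{\sqrt{2|t|}\,\sqrt[4]{n+m+\alpha+1}},
\]
with equality for $\alpha=n=m=0$ and $t=\pm1$.
\end{corollary}

\section{Conclusions}

For $\beta>\alpha$, the best constant $C(\alpha,\beta)$ for the optimal weight $(\frac{1+x}2)^{(\beta-\alpha)/2}$ equals $1$ if $\alpha\ge-1/3$ and is infinite if $\alpha<-1/2$. Between these values it equals the Bessel constant $M(\alpha,\beta)$ once $\beta$ is large. All three cases agree with a single formula.

\begin{conjecture}
For all $\beta>\alpha>-1$ one has $C(\alpha,\beta)=\max\{1,M(\alpha,\beta)\}$.
\end{conjecture}

We have not proved this for $-1/2\le\alpha<-1/3$ and $\beta<\beta_0(\alpha)$, and the proof of Theorem \ref{thm:below} gives no explicit value of $\beta_0(\alpha)$. The conjecture would follow if the sequence $\max|u_n|$, $n\in\N_0$, were shown to be nondecreasing throughout this region.

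\end{document}
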